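# A Covariant Action for the Super-Five-Brane without a Time Function

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a κ-symmetric action for the M-theory five-brane in a D=11 supergravity background which is defined on every oriented, time-orientable worldvolume and has no additional local degrees of freedom. The gradient of the usual auxiliary scalar is replaced by a non-integrable one-form $da+b\,dc$. The action belongs to a family labelled by Lagrangian subbundles of three-forms. This family also supplies the missing 2+4 formulation, and we classify its constant-coefficient members without extra modes.

---

The covariant five-brane action of [1] (see [2] for the non-covariant one) treats the self-dual two-form by the method of [3]. It needs a scalar $a(x)$ whose gradient is nowhere null, and this restricts the worldvolume. If $da$ is timelike, $a$ is a time function and the worldvolume must be stably causal (see [4]). On a compact worldvolume with $b_1=0$, such as $S^3\times S^3$, every closed one-form has a zero, so the action cannot be written at all.

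Later formulations have limitations of their own. The 3+3 action [5,6] needs three scalars with everywhere independent gradients. The dual 1+5 action [7] relies on a semi-local symmetry. The five-brane action [8] of Sen's type [9] contains a second, decoupled chiral field with a kinetic term of the wrong sign. The 2+4 action of [10] was made non-linear in flat space in [11], where its covariantisation and its extension to the five-brane were left open.

In this letter we remove the restriction on the worldvolume without adding local degrees of freedom, and we find exactly how far the auxiliary one-form may depart from a gradient. The proof covers a larger family of actions, which includes a complete 2+4 action. That actions for self-dual fields are labelled by Lagrangian subspaces is an idea of Belov and Moore [12]. The only five-brane result we take over without proof is the κ-invariance of the action of [1].

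The action on a worldvolume $M$ is¹

$$
S=\int\Big[\tfrac12\langle\mathcal E,\mathcal B\rangle-\mathcal H(\mathcal B)\Big]{\rm vol}
+\int\Big[C^{(6)}+\tfrac12\,dA\wedge C^{(3)}\Big],
\qquad
\mathcal H=\sqrt{\det(\delta_m^{\,n}+\mathcal B_m{}^n)} . \tag{1}
$$

Here $g_{mn}=E_m^{\underline a}E_n^{\underline b}\eta_{\underline{ab}}$ is the metric induced by the embedding $Z^{\underline M}(x)$ into $D=11$ superspace, and vol is its volume form. The background obeys the supergravity constraints of [1], and

$$
H=dA-C^{(3)},\qquad R^{(4)}=dC^{(3)},\qquad R^{(7)}=dC^{(6)}-\tfrac12C^{(3)}\wedge R^{(4)} .
$$

Three real auxiliary scalars enter through the timelike one-form

$$
v=da+b\,dc,\qquad n=v/\sqrt{-v^2}. \tag{2}
$$

The two-forms $\mathcal E$ and $\mathcal B$ are defined by

$$
H=n\wedge\mathcal E+H_\perp,\qquad n\wedge\beta\wedge H=\langle\beta,\mathcal B\rangle\,{\rm vol}\quad\text{for all two-forms }\beta ,
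$$

with $\mathcal E$ and $H_\perp$ orthogonal to $n$. For $b=0$, eq. (1) is the action of [1].

Define $\mathcal V$, orthogonal to $n$, by $\delta\mathcal H=\langle\mathcal V,\delta\mathcal B\rangle$, and put

$$
Y=n\wedge\mathcal V+H_\perp,\qquad \Psi=H-Y=n\wedge(\mathcal E-\mathcal V). \tag{3}
$$

The non-linear self-duality condition is $\Psi=0$. Besides diffeomorphisms and the usual gauge transformations, (1) has the bosonic local symmetries

$$
\delta A=v\wedge(p\,db+q\,dc), \tag{4}
$$

$$
\delta(a,b,c)=X^m\partial_m(a,b,c),\qquad \delta A=i_X\Psi , \tag{5}
$$

where the functions $p,q$ and the vector field $X$ are arbitrary.

We call a point *regular* if $da\wedge db\wedge dc\neq0$ there. We call the triple $(a,b,c)$ *admissible* if $v$ is timelike everywhere and the regular points are dense. Our main results are the following.

**(I)** *Every oriented, time-orientable worldvolume carries an admissible triple. The action (1) is κ-invariant and invariant under (4) and (5). Its field equations are the five-brane equations for $(Z,Y)$, together with $d\Psi=0$. Near every regular point, $\Psi$ and $a,b,c$ are pure gauge. At every point, regular or not, local gauge-invariant quantities do not depend on $\Psi$.*

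**(II)** *If (2) is replaced by any fixed timelike one-form $v$, the action remains κ-invariant. The field $\Psi$ is pure gauge on a dense subset of $M$ if and only if*

$$
v\wedge dv\wedge dv=0 . \tag{6}
$$

Requiring invariance under $\delta A=v\wedge\Phi$ for all one-forms $\Phi$ forces $v$ to be proportional to a gradient [4]. The action (1) keeps only the two-parameter part (4) of that symmetry. This is enough because, when $v\wedge dv\ne0$, the field equation sets some components of $\Psi$ to zero algebraically.

We begin by separating the part of (1) which does not know about $v$. The facts in this step are known [13], and we derive them in the form needed below.

The wedge product is a symplectic form on the twenty-dimensional space of three-forms at a point. For $H_i=n\wedge\mathcal E_i+H_{\perp i}$ it reads

$$
H_1\wedge H_2=\big(\langle\mathcal E_1,\mathcal B_2\rangle-\langle\mathcal E_2,\mathcal B_1\rangle\big){\rm vol}. \tag{7}
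$$

As $\mathcal B$ varies, $Y$ sweeps out a closed ten-dimensional submanifold $\mathbb L_g$ of this space. It is Lagrangian, being the graph of a gradient. Put $U=\frac12\langle\mathcal V,\mathcal B\rangle-\mathcal H$. By (7), the first integrand in (1) equals

$$
\ell=\tfrac12H\wedge Y+U\,{\rm vol}, \tag{8}
$$

and along $\mathbb L_g$, at fixed $g$,

$$
\delta(U\,{\rm vol})=-\tfrac12\,Y\wedge\delta Y. \tag{9}
$$

Neither $\mathbb L_g$ nor $U$ depends on $n$. To see this, choose an orthonormal frame with $e^0=n$, ${\rm vol}=e^{012345}$ and $\mathcal B=\lambda_1e^{12}+\lambda_2e^{34}$. With $\mu^2=(1+\lambda_2^2)/(1+\lambda_1^2)$ and $\mu>0$,

$$
H_\perp=\lambda_1e^{345}+\lambda_2e^{125},\qquad
\mathcal V=\mu\lambda_1e^{12}+\mu^{-1}\lambda_2e^{34},\qquad
\mathcal H=\mu(1+\lambda_1^2).
$$

Hence $U=-\frac12(\mu+\mu^{-1})$ and $|Y|^2=(\mu-\mu^{-1})^2$, so that

$$
U=-\sqrt{1+\tfrac14|Y|^2}\,.
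$$

The manifold $\mathbb L_g$ is clearly invariant under rotations. For the generator $\omega$ of a boost in the direction $i$,

$$
Y\wedge\omega Y=e^0\wedge\big(e^i\wedge\mathcal V\wedge\mathcal V-H_\perp\wedge i_iH_\perp\big)=0 .
$$

Indeed, both terms in the bracket vanish for $i\ne5$, and both equal $2\lambda_1\lambda_2e^{12345}$ for $i=5$. Differentiating along $\mathbb L_g$ gives $\delta Y\wedge\omega Y=0$. Since $\mathbb L_g$ is Lagrangian, $\omega Y$ is tangent to it. So $\mathbb L_g$ is Lorentz invariant. It is also unchanged by $n\to-n$.

The one-form $v$ therefore enters (8) only through the Lagrangian subbundle $K_v=v\wedge\Lambda^2T^*M$ of $\Lambda^3T^*M$. We may replace $K_v$ by any Lagrangian subbundle $K$ that does not depend on $Z$ or $A$, and we call $K$ a *polarisation*. Define

$$
S_K=\int\Big[\tfrac12H\wedge Y+U(Y)\,{\rm vol}+C^{(6)}+\tfrac12dA\wedge C^{(3)}\Big],
\qquad Y\in\mathbb L_g,\quad \Psi=H-Y\in K . \tag{10}
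$$

We work on a branch of solutions $Y$ of the last two conditions on which $K$ is transverse to $\mathbb L_g$. By the implicit function theorem, $Y$ is then a smooth function of $H$, $g$ and $K$ containing no derivatives. For $K_v$ with timelike $v$ there is just one branch, given by (3) for all $H$.

**(III)** *For every polarisation, $S_K$ is κ-invariant, and its field equations are the five-brane equations for $(Z,Y)$ together with $d\Psi=0$. If $K$ has constant coefficients in some coordinates, then $\Psi$ is pure gauge only for the 1+5 and 3+3 polarisations, namely $da\wedge\Lambda^2T^*M$ and $\Lambda^2W\wedge T^*M$ with $W=\langle da^1,da^2,da^3\rangle$.*

All the symmetries follow from one variational formula. On the manifold of pairs $(g,Y)$ with $Y\in\mathbb L_g$, the one-form $\delta(U{\rm vol})+\frac12Y\wedge\delta Y$ vanishes when $\delta g=0$, by (9). It therefore equals $\frac12T^{mn}\delta g_{mn}{\rm vol}$ for a tensor $T^{mn}(g,Y)$ which does not involve $K$. Using $\delta Y=\delta H-\delta\Psi$, we find

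$$
\begin{aligned}
\delta\ell&=\tfrac12\delta H\wedge Y+\tfrac12\Psi\wedge\delta Y+\tfrac12T^{mn}\delta g_{mn}{\rm vol}\\
&=(\tfrac12H-Y)\wedge\delta H-\tfrac12\Psi\wedge\delta\Psi+\tfrac12T^{mn}\delta g_{mn}{\rm vol}.
\end{aligned}
$$

Let $i_\delta$ denote contraction with $\delta Z$, and write $\delta A=i_\delta C^{(3)}+\Lambda$. Then $\delta H=d\Lambda-i_\delta R^{(4)}$. The two parts of the Wess–Zumino term vary as

$$
\begin{aligned}
\delta C^{(6)}&\simeq i_\delta R^{(7)}+\tfrac12i_\delta C^{(3)}\wedge R^{(4)}-\tfrac12C^{(3)}\wedge i_\delta R^{(4)},\\
\delta\big(\tfrac12dA\wedge C^{(3)}\big)&\simeq-\tfrac12i_\delta C^{(3)}\wedge R^{(4)}+\tfrac12H\wedge d\Lambda+\tfrac12dA\wedge i_\delta R^{(4)} .
\end{aligned}
$$

Adding the three contributions gives

$$
\delta S_K=\int\Big[\Psi\wedge d\Lambda-\tfrac12\Psi\wedge\delta\Psi+\mathcal R\Big], \tag{11}
$$

$$
\mathcal R=\tfrac12T^{mn}(g,Y)\,\delta g_{mn}{\rm vol}+Y\wedge i_\delta R^{(4)}+i_\delta R^{(7)} . \tag{12}
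$$

The term $\Psi\wedge\delta\Psi$ vanishes when $K$ is held fixed, because $K$ is Lagrangian. The term $\mathcal R$ depends on $A$ and $K$ only through $Y$.

By (11), $\delta A=\Lambda$ is a symmetry whenever $d\Lambda$ is a section of $K$. It shifts $\Psi$ by $d\Lambda$ and leaves $Y$ unchanged. The transformation (4) is of this kind, since

$$
v\wedge d\big[v\wedge(p\,db+q\,dc)\big]=v\wedge db\wedge dc\wedge(p\,db+q\,dc)=0 .
$$

Next let $K$ be dragged along a vector field $X$, with $Z$ fixed. For $K_v$ this is the effect of the variation of the scalars in (5). Then $\delta\Psi-L_X\Psi$ lies in $K$, so $\Psi\wedge\delta\Psi=\Psi\wedge L_X\Psi$. Contracting the vanishing seven-form $\Psi\wedge d\Psi$ with $X$ gives

$$
\Psi\wedge i_Xd\Psi=d\Psi\wedge i_X\Psi\simeq\Psi\wedge d\,i_X\Psi .
$$

Therefore

$$
\delta S_K=\int\Psi\wedge d(\Lambda-i_X\Psi), \tag{13}
$$

which proves the invariance under (5). It also shows that any $K$ written in terms of auxiliary coordinates gives a covariant action in which those coordinates are pure gauge.

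For κ-symmetry we use the result of [1] in the following form. When $v=da$, the action is invariant under

$$
i_\kappa E^{\underline a}=0,\qquad i_\kappa E^{\underline\alpha}=\big[(1+\bar\Gamma)\kappa\big]^{\underline\alpha},\qquad \Lambda=0,\qquad\delta a=0 . \tag{14}
$$

Here $\bar\Gamma$, given in eq. (10) of [1], is an algebraic function of $E_m^{\underline a}$, $n$ and $\mathcal B$, and $\frac12(1+\bar\Gamma)$ is a projector of rank 16.

Because $i_\kappa E^{\underline a}=0$, the variation $\delta_\kappa g_{mn}$ contains no derivative of $\kappa$, and neither does $\mathcal R$. By (11), invariance for all $\kappa(x)$ therefore means that $\mathcal R=0$ pointwise. Since $H$ and $Y$ have the same $\mathcal B$, this is an identity among the values at one point of $Z$, $\partial Z$, $Y\in\mathbb L_g$ and a unit timelike covector $n$. All such values occur in the theory of [1], because $da$ and $dA$ can be prescribed freely at a point.

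Now take any $K$ and any unit timelike $n$, with the choice (2) in the case of the action (1). Build $\bar\Gamma$ from $n$ and the magnetic part of $Y$, and apply (14) with $K$ fixed. All three terms in (11) vanish. This proves the κ-invariance claimed in (I), (II) and (III).

The field equations are also read off from (11). Varying $\Lambda$ gives $d\Psi=0$. Together with the variation of $Z$ this yields

$$
Y\in\mathbb L_g,\qquad dY=-R^{(4)},\qquad \int\mathcal R=0\ \text{ for all compactly supported }\delta Z . \tag{15}
$$

These equations contain neither $K$ nor $\Psi$. They are the five-brane equations, as one sees by taking $v=da$ and $\Psi=0$. Conversely, every solution of (15) with $Y=dA-C^{(3)}$ gives a stationary point of $S_K$ with $\Psi=0$.

In the action (1) we must also vary $a,b,c$. Near a regular point every variation of the scalars has the form (5) for some $X$, so they are pure gauge there. By (13), their equations follow from $d\Psi=0$ at regular points, and hence everywhere by continuity.

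It remains to understand the decoupled system

$$
d\Psi=0,\qquad\Psi\in K . \tag{16}
$$

We say that $\Psi$ is *pure gauge at $x$* if every solution of (16) near $x$ agrees, near $x$, with $d\Lambda$ for a two-form $\Lambda$ such that $d\Lambda\in K$ and $\Lambda$ is supported in an arbitrarily small neighbourhood of $x$. The condition on the support distinguishes gauge symmetries from rigid and semi-local ones. In the negative results below we use only the weaker condition that the solution agrees near $x$ with a compactly supported solution of (16). Any local transformation removing $\Psi$ at fixed $K$ would imply this.

At a regular point of (2), complete $a,b,c$ to coordinates $(a,b,c,y^1,y^2,y^3)$ on a cube. Write $\Psi=v\wedge\phi$, with $\phi$ built from $db$, $dc$ and $dy^i$. Differentiating $v\wedge\Psi=0$ and using $d\Psi=0$ gives the algebraic condition

$$
dv\wedge\Psi=v\wedge db\wedge dc\wedge\phi=0 .
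$$

Thus $\phi$ has no $dy^i\wedge dy^j$ terms, and

$$
\Psi=dy^i\wedge v\wedge(p_i\,db+q_i\,dc)+f\,da\wedge db\wedge dc .
$$

The terms of $d\Psi=0$ containing two $dy$'s say that $\partial_ip_j=\partial_jp_i$ and $\partial_iq_j=\partial_jq_i$, where $\partial_i=\partial/\partial y^i$. Hence $p_i=\partial_ip$ and $q_i=\partial_iq$, and

$$
\Psi-d\big[v\wedge(p\,db+q\,dc)\big]=f'\,da\wedge db\wedge dc .
$$

The left side is closed, so $f'$ does not depend on $y$. For any function $h(a,b,c)$ we have $d(h\,v\wedge dc)=-\partial_bh\;da\wedge db\wedge dc$, so $f'$ can be absorbed into $q$. The general local solution of (16) is therefore

$$
\Psi=d\big[v\wedge(p\,db+q\,dc)\big], \tag{17}
$$

with $p$ and $q$ unconstrained. Multiplying $p$ and $q$ by a cut-off function shows that $\Psi$ is pure gauge, and that (4) removes it.

Now let $\mathcal O$ be a continuous function of finitely many derivatives of $Z,H,a,b,c$ which is invariant under (4). On a solution, (17) shows that at regular points $\mathcal O$ keeps its value when $H$ is replaced by $Y$. By continuity the same is true at all points. This proves (I), apart from the existence of admissible triples.

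To prove (II), note that $K_v$ and condition (6) are unchanged by a rescaling of $v$. We use Pfaff's normal forms [14].

Suppose first that (6) holds. Near a point where $v\wedge dv\ne0$, the form $v$ is proportional to $da+b\,dc$ with $a,b,c$ independent, and (17) applies. Near an interior point of the set $v\wedge dv=0$, it is proportional to $da$. The Poincaré lemma on the level sets of $a$ then gives $\Psi=d(da\wedge\Phi)$ with $\Phi$ unconstrained, as in [3]. Points of these two kinds form an open dense set.

Suppose instead that (6) fails at $x$. Then $v$ is proportional to $da+b_1dc_1+b_2dc_2$ in coordinates $(a,b_i,c_i,y)$ on a cube around $x$. Write $\Psi=v\wedge(\phi+dy\wedge\alpha)$, with $\phi$ and $\alpha$ built from $db_i$ and $dc_i$. The condition $dv\wedge\Psi=0$ gives

$$
(db_1\wedge dc_1+db_2\wedge dc_2)\wedge\alpha=0,
$$

and hence $\alpha=0$. So $\Psi$ is closed and has no leg along $dy$, which makes it independent of $y$. No non-zero solution has compact support in the cube. Yet $da\wedge dc_1\wedge dc_2$ is a non-zero solution. Thus $\Psi$ is not pure gauge at any point of the open set where (6) fails, and (II) follows.²

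We now construct admissible triples. The method is Nash's twist, a standard tool of convex integration [16].

Time orientability provides a timelike one-form $v_0$. Fix an auxiliary Riemannian norm and a positive continuous function $\rho$ such that every one-form within $\rho$ of $v_0$ is timelike.

Take a locally finite family of smooth functions $\chi$, each compactly supported in a chart, with $\sum\chi^2=1$. In each chart choose a constant $C>\max_m|v_{0m}|$ on the support of $\chi$. Then

$$
\chi^2v_0=\sum_m\Big[\big(\chi\sqrt{C+v_{0m}}\big)^2dx^m+\big(\chi\sqrt C\big)^2d(-x^m)\Big].
$$

So $v_0=\sum_{j\ge1}r_j^2\,d\varphi_j$, where the sum is locally finite and each $r_j$ is smooth with compact support.

Given a triple $(a,b,c)$ and one term $r^2d\varphi$, put

$$
s=\epsilon r\cos(2\varphi/\epsilon^2),\qquad t=\epsilon r\sin(2\varphi/\epsilon^2),
$$

$$
a'=a-bt-\tfrac12st,\qquad b'=b+s,\qquad c'=c+t .
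$$

Direct substitution gives the exact identity

$$
\begin{aligned}
(da'+b'dc')-(da+b\,dc)&=\tfrac12(s\,dt-t\,ds)+s\,dc-t\,db\\
&=r^2d\varphi+s\,dc-t\,db .
\end{aligned} \tag{18}
$$

The error $s\,dc-t\,db$ is supported in the support of $r$ and tends to zero uniformly as $\epsilon\to0$.

Start from $a=b=c=0$ and add the terms one at a time. At step $j$ choose $\epsilon$ so small that the error is less than $2^{-j}\rho$. Near any point only finitely many steps change the triple, so the result is smooth. It satisfies $|da+b\,dc-v_0|<\rho$, so $v$ is timelike everywhere.

This property is open in the Whitney $C^1$ topology on maps $M\to\mathbb R^3$. The $3\times6$ matrices of rank less than three form a union of submanifolds of codimension at least four. By Thom's transversality theorem, a small perturbation of $(a,b,c)$ therefore confines the non-regular points to a set of dimension at most two. The perturbed triple is admissible, and the proof of (I) is complete.

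The formula (10) also gives the 2+4 five-brane action sought in [11]. Let $w^0,\dots,w^5$ be auxiliary scalars forming a coordinate system, and let $\eta$ be the flat metric for which they are Cartesian coordinates. Call self-dual the three-forms tangent to $\mathbb L_\eta$ at $Y=0$. Let $K_{2+4}$ be spanned by

- the four forms $dw^0\wedge dw^5\wedge dw^i$, $i=1,\dots,4$;
- the six independent $\eta$-anti-self-dual forms with one leg along $dw^0$ or $dw^5$ and two legs along the $dw^i$.

This bundle is Lagrangian. It contains no non-zero self-dual form, because self-duality ties the components $H_{05i}$ to $H_{ijk}$. So (10) is defined for $g$ near $\eta$ and small $H$, and it continues as long as transversality holds. By (13) and (14) it is covariant and κ-invariant in every $D=11$ background, and the $w$'s are pure gauge.

To compare with [11], set $g=\eta$ and switch off the background forms. A shift of $H$ by $k\in K_{2+4}$ changes $\ell$ by $\frac12k\wedge Y=\frac12k\wedge H$. Let $H_K$ be the projection of $H$ onto $K_{2+4}$ along the forms of type $ijk$ and the self-dual mixed forms. Then $\ell-\frac12H_K\wedge H$ depends only on $H_{ijk}$ and the self-dual mixed components. This is the structure of eq. (3.2) of [11]. The covariantisation attempted there defines the splitting with the metric $g$, whereas $K_{2+4}$ is independent of $g$.

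The system (16) for $K_{2+4}$ is that of the free theory, where $\Psi$ is removed by boundary conditions or a semi-local symmetry [10,11]. The last assertion of (III), which we now prove, shows that it cannot be removed locally.

Let $K$ be a constant polarisation on $\mathbb R^6$, and let $V$ be the complexified space of covectors. We use the same letter $K$ for its complexification in $\Lambda^3V$. For $\xi\ne0$ put

$$
N_\xi=\{k\in K:\ \xi\wedge k=0\}.
$$

Let $\Omega$ be the Zariski-open set on which $\dim N_\xi$ is minimal. The spaces $N_\xi$ form a vector bundle over $\Omega$, and almost every real $\xi$ lies in $\Omega$.³

Assume that $\Psi$ is pure gauge at the origin. Each constant real $k\in K$ solves (16), so there is a compactly supported solution with $\Psi(0)=k$. Its Fourier transform at $\xi$ lies in $N_\xi$. Fourier inversion then shows that

$$
K={\rm span}\{N_\xi:\ \xi\in\Omega\}. \tag{19}
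$$

In particular the bundle has positive rank.

Every element of this bundle is decomposable (compare [17]). Indeed, let $k=\xi\wedge\beta(\xi)$ be a local holomorphic section. Its derivative along $\zeta\in V$ is $\zeta\wedge\beta+\xi\wedge\partial_\zeta\beta$, which lies in $K$ and so has zero wedge product with $k$. Hence $\zeta\wedge\xi\wedge\beta\wedge\beta=0$ for all $\zeta$. It follows that $\xi\wedge\beta\wedge\beta=0$, so $\beta$ is decomposable modulo $\xi$.

The non-zero elements of $N_\xi$ thus define planes in $\mathbb P(V)=\mathbb P^5$ through $[\xi]$. The closure of this family of planes is irreducible, since it is the closure of the image of a projective bundle over $\Omega$. The planes cover $\mathbb P^5$. Any two of them meet, because $K$ is Lagrangian.

We now apply Morin's theorem [17,18]. It states that an irreducible family of pairwise incident planes in $\mathbb P^5$ is contained in one of the following six families:

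1. planes through a fixed point;
2. planes meeting a fixed plane in at least a line;
3. planes in a hyperplane;
4. planes of one ruling of a smooth quadric;
5. tangent planes of a Veronese surface;
6. planes meeting a Veronese surface in a conic.

Families 3 and 4 lie in hypersurfaces, and families 5 and 6 are two-dimensional, so none of them covers $\mathbb P^5$. By (19), in the first two cases $K$ is contained in $v\wedge\Lambda^2V$ or in $\Lambda^2W\wedge V$, where $v$ is a covector and $W$ is three-dimensional. Both spaces have dimension ten, so equality holds. The line of $v$ and the subspace $W$ are determined by $K$, and hence are real. These are the 1+5 and 3+3 polarisations, for which $\Psi$ is known to be pure gauge [3,5]. This completes the proof of (III). It also shows that the polarisation of (1) near a regular point is new: having $v\wedge dv\ne0$, it is not constant in any coordinates.

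In conclusion, the five-brane has a covariant, κ-symmetric action without extra local degrees of freedom on every oriented, time-orientable worldvolume. The auxiliary one-form need not be a gradient, and (6) is the exact condition it must satisfy. The global restriction in [1] is thus a property of that formulation rather than of the five-brane.

The results are classical, and the removal of $\Psi$ is local. We do not claim that $\Psi$ can be gauged away globally, or on a whole neighbourhood of a non-regular point. Non-local modes of this sort already occur for $v=da$ on manifolds of non-trivial topology [19], and by (15) they do not affect the equations of $(Z,Y)$. In a stably causal background a time function can be pulled back to the brane, so the newly covered worldvolumes arise in backgrounds without one, such as those of Gödel type. The construction (18) approximates any nowhere vanishing one-form, and so it also applies to closed Euclidean worldvolumes of zero Euler number. Its use for five-brane instantons remains to be examined.

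---

¹ The signature is mostly plus, $d$ acts from the left, and the tension is one. These conventions, and the signs of the potentials, differ from those of [1]. We write $\langle\alpha,\beta\rangle=\frac12\alpha_{mn}\beta^{mn}$ and $|Y|^2=\frac16Y_{lmn}Y^{lmn}$, and $\simeq$ means equality up to an exact form. Causal conditions refer to the body of $g$. The algebraic identities are analytic and so extend to Grassmann-valued components. All fields are smooth, and flux quantisation is not considered.

² The algebraic condition $dv\wedge\Psi=0$ is the one which appears in Rumin's complex on contact manifolds [15].

³ The $\xi$ with $N_\xi\neq0$ are the characteristic covectors of (16). They form the Eisenbud–Popescu–Walter sextic of $K$, or else all of $\mathbb P^5$ [17]. When $K$ consists of the anti-self-dual forms of a reference metric, the solutions of (16) are the extra chiral field of [8,9].

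**References**

[1] I. Bandos, K. Lechner, A. Nurmagambetov, P. Pasti, D. Sorokin and M. Tonin, Phys. Rev. Lett. **78** (1997) 4332, hep-th/9701149.

[2] M. Aganagic, J. Park, C. Popescu and J. H. Schwarz, Nucl. Phys. **B496** (1997) 191, hep-th/9701166.

[3] P. Pasti, D. Sorokin and M. Tonin, Phys. Rev. **D55** (1997) 6292, hep-th/9611100; Phys. Lett. **B398** (1997) 41, hep-th/9701037.

[4] D. Sorokin, *The incomprehensible simplicity of PST*, arXiv:2501.17918.

[5] P. Pasti, I. Samsonov, D. Sorokin and M. Tonin, Phys. Rev. **D80** (2009) 086008, arXiv:0907.4596.

[6] S.-L. Ko, D. Sorokin and P. Vanichchapongjaroen, JHEP **11** (2013) 072, arXiv:1308.2231.

[7] S.-L. Ko and P. Vanichchapongjaroen, JHEP **06** (2016) 022, arXiv:1605.04705.

[8] P. Vanichchapongjaroen, JHEP **05** (2021) 039, arXiv:2011.14384.

[9] A. Sen, arXiv:1903.12196; C. Hull, JHEP **04** (2024) 011, arXiv:2307.04748.

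[10] W.-M. Chen and P.-M. Ho, Nucl. Phys. **B837** (2010) 1, arXiv:1001.3608.

[11] S.-L. Ko and P. Vanichchapongjaroen, JHEP **12** (2015) 170, arXiv:1511.05395.

[12] D. Belov and G. Moore, *Holographic action for the self-dual field*, hep-th/0605038.

[13] M. Perry and J. H. Schwarz, hep-th/9611065; P. S. Howe, E. Sezgin and P. C. West, hep-th/9702111; M. Cederwall, B. E. W. Nilsson and P. Sundell, hep-th/9712059.

[14] R. Bryant, S. S. Chern, R. Gardner, H. Goldschmidt and P. Griffiths, *Exterior Differential Systems*, Springer (1991), Chapter II.

[15] M. Rumin, J. Diff. Geom. **39** (1994) 281.

[16] J. Nash, Ann. of Math. **60** (1954) 383; M. Gromov, *Partial Differential Relations*, Springer (1986). For a related contact approximation see N. Hungerbühler, T. Mettler and M. Wasem, arXiv:1507.07661.

[17] K. G. O'Grady, *EPW-sextics: taxonomy*, arXiv:1007.3882.

[18] U. Morin, *Sui sistemi di piani a due a due incidenti*, Atti Reale Ist. Veneto **89** (1930) 907.

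[19] I. Bandos, JHEP **08** (2014) 048, arXiv:1406.5185; H. Isono, arXiv:1406.6023.
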